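\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{numberlesstheorem}{Theorem}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\rel}{\ \mathrm{rel}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\par\medskip\noindent\textsl{#1}\par\nobreak\smallskip}

\begin{document}

\title[The Smale Conjecture for lens spaces]
{A short proof of the Smale Conjecture for lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S05; Secondary 57K30, 57R50, 58D05}

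\maketitle

In this paper a \emph{lens space} is a manifold $L(m,q)$ with $m\geq 3$, so
that $S^3$, $S^2\times S^1$ and $\R\mathbb{P}^3$ are excluded. We normalize
$q$ by $1\leq q<m/2$, and give $L(m,q)$ the round metric that it receives as
a quotient of $S^3$. Spaces of smooth maps have the $C^\infty$-topology.

S.~Smale \cite{Smale} showed that $\Diff(S^2)$ deforms into $\Or(3)$. His
prediction that $\Diff(S^3)$ likewise has the homotopy type of $\Or(4)$ was
confirmed for path components by J.~Cerf \cite{Cerf68}, and in full by
A.~Hatcher \cite{H83}. The corresponding statement for lens spaces is due to
S.~Hong, D.~McCullough and J.~H.~Rubinstein \cite{HMR}, and was published in
their book with J.~Kalliongis \cite{HKMR}. Our purpose is to give a short
proof of it.

\begin{numberlesstheorem}[Smale Conjecture for Lens Spaces]
If $L$ is a lens space, then the inclusion of $\Isom(L)$ in $\Diff(L)$ is a
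homotopy equivalence.
\end{numberlesstheorem}

We know of three earlier methods. The original one uses singularity theory to
put a family of sweepouts in general position, finds good levels in the
graphics of Rubinstein and Scharlemann \cite{RS}, and then removes the
intersections of many tori at all parameters at once. R.~Bamler and
B.~Kleiner \cite{BK1,BK2} treat all spherical space forms, using the
existence, uniqueness and stability of Ricci flow through singularities.
D.~Ketover and Y.~Liokumovich \cite{KL} treat lens spaces and
$\R\mathbb{P}^3$, using multiparameter min-max theory and Brendle's
classification of embedded minimal tori.

Like \cite{HMR} and \cite{KL}, we take as known Hatcher's theorem on $S^3$
and the theory of Haken manifolds. Apart from these we need only surface
theory and elementary differential topology. There is no geometric analysis,
no singularity theory and no graphic. Families are never put in general
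position, and the intersections of Heegaard tori are examined for just one
diffeomorphism at a time. The computation of $\pi_0(\Diff(L))$
\cite{Bonahon,HR}, which is an input to \cite{HMR} and \cite{KL}, is here part
of the conclusion.

The closest earlier work is \cite{HMR}. From it and \cite{RS} comes the plan
of comparing a sweepout with its image. The count which uses $m\geq 3$, in
Step~4 of proposition~\ref{prop:good}, is a version of the Euler
characteristic count in \cite[Lemma~9.3]{HMR}. The results of
section~\ref{sec:equivariant} are variants of known ones about
fiber-preserving diffeomorphisms (see \cite{KM}, \cite{HM} and
\cite[Theorem~2.2]{HMR}), and we prove them in the form we need. Our use of
the torus decomposition follows \cite{HM} and \cite{BBS}, and the device of
making many local choices and tapering off the associated isotopies is
Hatcher's \cite{H99}. What appears to be new is the reduction to complements
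of torus links, together with theorem~\ref{thm:windows}, which supplies these
links for every diffeomorphism.

\section{Outline of the proof}
\label{sec:outline}

A $2$-torus $T$ acts isometrically on $L$. Its orbits are two core circles
and a one-parameter family of Heegaard tori, called levels. We say that a
diffeomorphism is \emph{linear} on a thin solid torus, or \emph{tube,} when it
carries the action there of one circle subgroup of $T$ to the action of
another. The complement of a system of tubes is a Haken manifold. So once a
family of diffeomorphisms is linear on some tubes, the theory of Haken
manifolds will straighten it everywhere else. There are three parts to the
argument.

The first part (``finding windows'') concerns a single, arbitrary
diffeomorphism $f$. In section~\ref{sec:windows} we show that $f$ can be made
linear on a tube by two isotopies, one supported between two levels of the
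domain and one between two levels of the range. Such a pair of regions is a
\emph{window,} and $f$ has arbitrarily many disjoint windows.

The second part (``from linear to isometric'') occupies
sections~\ref{sec:equivariant} and~\ref{sec:tubes}. It shows that the space
of diffeomorphisms that carry a given system of tubes linearly to another
such system is weakly equivalent to the space of isometries that it contains.

The third part, in section~\ref{sec:families}, combines the first two. We
divide the parameter space into small cubes, and select a window for each
cube so that neighboring cubes have disjoint windows. The isotopies of the
first part then do not interfere with one another. After they have been
performed, the second part applies cell by cell.

\section{Reductions and standard results}
\label{sec:reductions}

From now on, \emph{equivalence} means weak homotopy equivalence, and
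\emph{contractible} means weakly contractible. Since $\Diff(L)$ has the
homotopy type of a CW-complex \cite{P66}, it is enough to show that
$\Isom(L)\to\Diff(L)$ is an equivalence. That is, we must prove the
following.

\begin{theorem}
Let $\Omega=[0,1]^d$, $d\geq 0$. Every map $(\Omega,\partial\Omega)\to
(\Diff(L),\Isom(L))$ is homotopic relative to $\partial\Omega$ to a map into
$\Isom(L)$.
\label{thm:relative}
\end{theorem}

We use freely the parameterized isotopy extension theorem, which says that
restriction to a compact submanifold is a fibration \cite{P60,Cerf61}, and
the parameterized uniqueness of collars and tubular neighborhoods. By
averaging metrics and vector fields, one has these equivariantly for actions
of compact groups. Because of collars, it makes no difference up to
equivalence whether a diffeomorphism is prescribed on a boundary surface or
is required to fit smoothly with a given one across that surface. Corners
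produced by cutting are rounded.

Here are the other results that we quote. The first is from
\cite{Smale,EE,Gramain}.

\begin{theorem}[Smale, Earle--Eells, Gramain]\
\begin{enumerate}
\item $\Diff(D^2\rel\partial D^2)$ is contractible.
\item The inclusion of the affine diffeomorphisms of a $2$-torus in all its
diffeomorphisms is an equivalence.
\item In a compact surface with finitely many interior points deleted, the
space of properly embedded arcs with two given endpoints has contractible
components.
\end{enumerate}
\label{thm:surfaces}
\end{theorem}

The second is from \cite{H76,Ivanov}, and holds in the smooth category by
\cite{H83}. Part~(1) is contained in \cite[Theorem~1]{H99}, and part~(2) is a
standard consequence, obtained using a meridian disk and a boundary-parallel
torus respectively.

\begin{theorem}[Hatcher, Ivanov]\
\begin{enumerate}
\item Let $M$ be a compact connected orientable irreducible $3$-manifold with
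nonempty boundary, and let $F\neq S^2$ be a compact connected orientable
$\pi_1$-injective surface properly embedded in $M$. If $F$ is closed, the
space of submanifolds isotopic to $F$ is contractible. Otherwise, the space
of embeddings of $F$ isotopic to the inclusion relative to $\partial F$ is
contractible.
\item The diffeomorphisms of $S^1\times D^2$ that are the identity on the
boundary form a contractible group. So do the diffeomorphisms of $S^1\times
S^1\times[0,1]$ that are the identity on $S^1\times S^1\times\{0\}$.
\end{enumerate}
\label{thm:Haken}
\end{theorem}

The third involves no parameters \cite{W67,W68}. Its last part is a case of
the uniqueness of the torus decomposition \cite{JS,Johannson}.

\begin{theorem}[Waldhausen]\
\begin{enumerate}
\item A $\pi_1$-injective torus in $S^1\times S^1\times\R$ is isotopic to
$S^1\times S^1\times\{0\}$.
\item A compact connected orientable Seifert manifold with nonempty boundary
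is irreducible, and its regular fiber has infinite order in the fundamental
group. A properly embedded annulus bounded by fibers is isotopic, relative to
its boundary, to a union of fibers.
\item Call a finite, possibly empty, system of disjoint tori in a compact
connected orientable $3$-manifold \emph{reduced} if it cuts the manifold into
Seifert pieces, each with at least three boundary components, and the fibers
on the two sides of each torus are not isotopic in that torus. Any two
reduced systems are isotopic.
\end{enumerate}
\label{thm:Waldhausen}
\end{theorem}

\section{Levels, slopes and tubes}
\label{sec:levels}

In this section we fix notation and record what we need about isometries.

Write $L=S^3/\Z_m$, where $S^3\subset\C^2$ and $\Z_m$ is generated by
$(z,w)\mapsto(\zeta z,\zeta^qw)$, with $\zeta=e^{2\pi i/m}$. The torus
$T=(S^1\times S^1)/\Z_m$ acts on $L$ by isometries, preserving the function
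$h=|w|^2$. The critical set of $h$ consists of the two \emph{cores}
$K_0=h^{-1}(0)$ and $K_1=h^{-1}(1)$. For $0<t<1$, the \emph{level}
$P_t=h^{-1}(t)$ is a free orbit of $T$, and bounds the solid tori
$V_t=h^{-1}[0,t]$ and $W_t=h^{-1}[t,1]$. Rescaling $z$ and $w$ by positive
numbers gives a \emph{standard identification} of any two levels. A
\emph{slab} is the closed region between two levels.

Let $\mu_i\subset T$ be the circle that fixes $K_i$ pointwise. The orbits of
$\mu_0$ and $\mu_1$ in $P_t$ are meridians of $V_t$ and $W_t$ respectively.
Any other circle subgroup of $T$ is called a \emph{slope.} An example is the
\emph{Hopf slope,} the image of the diagonal of $S^1\times S^1$. We have
\[\pi_1(P_t)=\pi_1(T)=\{(a/m,b/m)\mid a,b\in\Z,\ b\equiv qa \bmod m\}\ ,\]
and slopes correspond to the primitive elements with $ab\neq 0$, up to sign.
A slope acts freely away from the cores, and with stabilizers of orders $|a|$
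and $|b|$ on $K_0$ and $K_1$. So its orbits form a Seifert fibering of $L$.

An annulus in $L$ is \emph{twisted} if its boundary circles have nonzero
rational linking number. This property is preserved by diffeomorphisms. For
an annulus in a level, whose central circle has class $(a/m,b/m)$, the
linking number is $\pm ab/m$. Such an annulus is therefore twisted exactly
when its central circle is isotopic in the level to an orbit of a slope.

A \emph{tube} of slope $\alpha$ is an $\alpha$-invariant solid torus on which
$\alpha$ acts freely. A diffeomorphism $f$ of $L$ is \emph{linear} on an
$\alpha$-invariant set $X$ if there are a slope $\beta$ and an isomorphism
$\rho\colon\alpha\to\beta$ such that
\[f(\theta x)=\rho(\theta)f(x)\quad\text{for all $\theta\in\alpha$ and
$x\in X$.}\]
It is \emph{affine} on a $T$-invariant set $X$ if the same equation holds for
all $\theta\in T$, with $\rho$ an automorphism of $T$. If $f$ is affine on a
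level, it takes that level to a level and meridians to meridians, so $\rho$
preserves the pair $\{\mu_0,\mu_1\}$.

Let $\cN$ be the normalizer of $T$ in $\Isom(L)$. It consists of the
isometries that preserve $K_0\cup K_1$, that is, whose lifts to $\Or(4)$
preserve the pair of complex coordinate axes. Its elements are affine on $L$,
and linear on $L$ for every slope.

\begin{lemma}\
\begin{enumerate}
\item Restriction identifies $\cN$ with the group of affine diffeomorphisms of
$P_{1/2}$ whose automorphism $\rho$ preserves $\{\mu_0,\mu_1\}$.
\item Every isometry is linear on $L$ for the Hopf slope.
\item If a slope acts freely on $L$, then it is the Hopf slope, and the
isometries commuting with it permute its orbits transitively.
\end{enumerate}
\label{lem:isometries}
\end{lemma}

\begin{proof}
The primitive elements of $\pi_1(T)$ belonging to $\mu_0$ and $\mu_1$ are
$\pm(0,1)$ and $\pm(1,0)$. So an automorphism as in (1) is a signed
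permutation matrix that preserves $\pi_1(T)$. The corresponding element of
$\Or(4)$, obtained by conjugating and exchanging coordinates, normalizes
$\Z_m$ and induces $\rho$. Composing with elements of $T$ shows that
restriction is onto. It is injective since the preimage of $P_{1/2}$ in $S^3$
is connected and spans $\C^2$ over $\R$.

For (2), lift the isometry to an element $A\in\Or(4)$ normalizing $\Z_m$. If
$q\neq 1$, the coordinate axes are inequivalent irreducible real
representations of $\Z_m$, so $A$ permutes them and the isometry lies in
$\cN$. If $q=1$, then $A$ conjugates the nonreal scalar $\zeta$ to a scalar.
It therefore conjugates $i$ to $\pm i$, and normalizes the diagonal circle.

In (3) we have $|a|=|b|=1$ and $b\equiv qa\bmod m$. This forces $q=1$ and
$a=b$. Then the unitary group $\mathrm{U}(2)$ acts transitively on $L$,
commuting with the slope.
\end{proof}

\section{Finding windows}
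\label{sec:windows}

For an open interval $J\subset(0,1)$, put $R(J)=h^{-1}(J)$. A
\emph{$J$-isotopy} is an isotopy of $L$ that starts at the identity and has
compact support in $R(J)$. A pair of open intervals $(I,J)$ is a
\emph{window} for a diffeomorphism $f$ if there are a tube $N\subset R(I)$,
an $I$-isotopy $\varphi_\tau$ and a $J$-isotopy $\psi_\tau$, $0\leq\tau\leq
1$, such that $\psi_1f\varphi_1$ is linear on $N$ and carries $N$ into
$R(J)$. Windows $(I,J)$ and $(I',J')$ are \emph{disjoint} if $I\cap I'$ and
$J\cap J'$ are both empty. This section is devoted to the following result.

\begin{theorem}
For every $n$, every diffeomorphism of $L$ has $n$ pairwise disjoint windows.
\label{thm:windows}
\end{theorem}

Fix $f$, and put $g=h\circ f^{-1}$ and $Q_s=f(P_s)=g^{-1}(s)$. Call an
interval $J$ \emph{good} if, for some $s$, there is a twisted annulus in
$Q_s\cap R(J)$ which some $J$-isotopy moves into a level.

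\begin{lemma}
If $J$ is good, there is a nonempty open set of values $s$ such that $(I,J)$
is a window whenever $s\in I$.
\label{lem:good to window}
\end{lemma}

\begin{proof}
Let $f(A)\subset Q_s$ be the annulus, and let $\psi_1f(A)\subset P_t$. Sliding
$A$ to a nearby level changes $f(A)$ by an isotopy in $R(J)$, so the values
$s$ that can be used form an open set. Suppose that $s\in I$.

Both $A$ and $\psi_1f(A)$ are twisted annuli in levels. So an isotopy of $P_s$
moves an annulus $A_0$, invariant under some slope $\alpha$, onto $A$. An
isotopy of $P_t$ then makes the resulting embedding $A_0\to P_t$ equivariant
for an isomorphism from $\alpha$ to a slope. Extend these to an $I$-isotopy
and a $J$-isotopy. By uniqueness of collars, a further $J$-isotopy makes the
map equivariant on a thin tube around the central orbit of $A_0$.
\end{proof}

\begin{lemma}
Suppose that a torus $\Sigma\subset R(J)$ separates the two ends of $R(J)$,
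and contains a genus one subsurface of some $Q_s$. Then $J$ is good.
\label{lem:torus}
\end{lemma}

\begin{proof}
The projection of $\Sigma$ to a level has degree $\pm1$, so it is an
isomorphism on fundamental groups. By theorem~\ref{thm:Waldhausen}(1), a
$J$-isotopy moves $\Sigma$ to a level. A genus one subsurface of $Q_s$
contains circles in every isotopy class of $Q_s$, so it contains a twisted
annulus.
\end{proof}

Given $n$ disjoint good intervals, lemma~\ref{lem:good to window} lets us
choose distinct values of $s$ for them, and then disjoint intervals $I$
around these values. So the next proposition implies
theorem~\ref{thm:windows}.

\begin{proposition}
There are infinitely many pairwise disjoint good intervals.
\label{prop:good}
\end{proposition}

\begin{proof}
A \emph{regular circle} is a component of some $P_t\cap Q_s$ along which the
two tori are transverse. Two regular circles are equal or disjoint. Since
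$(g,h)$ is a submersion near a regular circle, the circle persists under small
changes of $s$ and $t$.

A thin annular neighborhood of a regular circle in $Q_s$ can be rotated about
the circle into $P_t$. If this annulus is twisted, then every interval
containing a value close enough to $t$ is good, and we are done. So we may
assume:
\begin{itemize}
\item[($*$)] Every regular circle is inessential in its level $P_t$, or is a
meridian of $V_t$ or of $W_t$. In particular, it is contractible in $L$.
\end{itemize}

\step{Step 1: Find a level in which all regular circles are inessential.}

Suppose first that $g$ is constant on a core, say $K_0$. If $K_0$ lay in some
$Q_s$, the level curves of $h|_{Q_s}$ near $K_0$ would be regular circles
parallel to $K_0$, contrary to $(*)$. So the constant is $0$ or $1$, and $K_0$
is the image of a core under $f$. Then some of the $Q_s$ bound arbitrarily
small neighborhoods of $K_0$. By lemma~\ref{lem:torus}, every $(0,\delta)$
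contains the closure of a good interval, and we are done.

Otherwise, each core crosses some $Q_s$ transversely at some point. There
$h|_{Q_s}$ has a nondegenerate extremum, surrounded by regular circles that
are meridians. Consider the set of $t$ for which $P_t$ contains a regular
circle that is a meridian of $V_t$, and the analogous set for $W_t$. These
sets are open and nonempty. They are disjoint, since the two meridians have
intersection number $\pm m$. So some $t_0\in(0,1)$ lies in neither. Put
$P=P_{t_0}$. By $(*)$, every regular circle in $P$ bounds a disk in $P$.

Fix a small $\delta>0$. It suffices to find a good interval whose closure lies
in $(t_0-\delta,t_0)$ or in $(t_0,t_0+\delta)$.

\step{Step 2: Find a torus $Q_{s_0}$ that contains the rest of $P$.}

Let $\Gamma$ be the complement in $P$ of the interiors of all the disks
bounded by regular circles. Any two of these disks are nested or disjoint, and
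each lies in the interior of a slightly larger one. Deleting the interiors of
finitely many of them leaves a compact connected surface of genus one, and
$\Gamma$ is the intersection of this directed family of surfaces. Hence:
\begin{enumerate}
\item[(a)] $\Gamma$ is compact, connected and nonempty, and meets none of the
disks.
\item[(b)] Every neighborhood of $\Gamma$ contains a genus one subsurface of
$P$.
\item[(c)] Every compact subset of $P-\Gamma$ lies in the interior of a finite
union of disjoint disks of $P$.
\end{enumerate}
By (a), $g(\Gamma)$ is connected and contains no regular value of $g|_P$. By
Sard's Theorem, it is a single number $s_0$. If $s_0$ were $0$ or $1$, then
$\Gamma$ would be a point, a smooth arc or a smooth circle, contrary to (b).
So $\Gamma$ lies in the torus $Q=Q_{s_0}$.

\step{Step 3: Cut $Q$ down to a thin slab.}

Choose regular values $t_-$ and $t_+$ of $h|_Q$ with
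$t_0-\delta<t_-<t_0<t_+<t_0+\delta$. They will be taken as close to $t_0$ as
Step~4 requires. Let $Y$ be the slab $h^{-1}[t_-,t_+]$, and let $S$ be the
component of $Q\cap Y$ that contains $\Gamma$. Call its boundary circles
\emph{lower} or \emph{upper} according as they lie in $P_{t_-}$ or $P_{t_+}$.

By (b), a regular neighborhood of $S$ in $L$ contains a genus one subsurface
of $P$, so $\pi_1(S)\to\pi_1(L)$ is onto. The boundary circles of $S$ are
contractible in $L$ by $(*)$, so $S$ is not planar. Thus $S$ has genus one,
and the closure of $Q-S$ is a union of disjoint disks.

Let $D$ be one of these disks, with $\partial D$ an upper circle. Since $D$
misses $\Gamma$, (c) shows that a small perturbation of $D$ meets $P$
transversely, in circles that are inessential in $P$. Cutting $D$ along the
outermost of them and capping off in $P$, we see that $\partial D$ is
contractible in $W_{t_0}$. So each upper circle is inessential in $P_{t_+}$ or
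is a meridian of $W_{t_+}$. In the same way, each lower circle is inessential
in $P_{t_-}$ or is a meridian of $V_{t_-}$.

\step{Step 4: Show that $S$ cannot have both upper and lower meridians.}

We first construct a vector field $v$ near $P$, with $dh(v)=1$, such that each
point of $P\cap Q$ has a neighborhood on which $dg(v)$ does not take both
signs. Start with any $v_0$ for which $dh(v_0)=1$, and put $\lambda=dg(v_0)$.
On the compact set $Z=P\cap Q\cap\lambda^{-1}(0)$, the forms $dg$ and $dh$ are
independent. So near $Z$ there is a field $v_1$ with $dh(v_1)=0$ and
$dg(v_1)=1$. Let $\chi$ be a cutoff function with values in $[0,1]$, supported
where $v_1$ is defined and equal to $1$ near $Z$. Then $v=v_0-\chi\lambda v_1$
has $dg(v)=(1-\chi)\lambda$, which gives the required property.

If $Y$ is thin enough, then by compactness every flow segment of $v$ that
crosses $Y$ and meets $Q$ lies in one of these neighborhoods. So $g$ is
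monotone along it. In particular, \emph{if both ends of a flow segment across
$Y$ lie in $Q$, then the whole segment lies in $Q$.}

Suppose that $S$ has both upper and lower meridians. The two meridian classes
are independent in $H_1(Y)$, and $\partial S$ is null-homologous in $Y$, so
there are at least two of each kind. Pass to $S^3$, where the preimage
$\widetilde Q$ of $Q$ is a torus. Each meridian has $m$ lifts, so we obtain
$2m$ lower and $2m$ upper circles, bounding disjoint disks in $\widetilde Q$
outside the preimage $\widetilde S$ of $S$.

The lifted flow carries each of these lower circles to a circle having
intersection number $\pm1$ with each of the upper ones. So each lower circle
is joined to each upper circle by a flow segment. The segment lies in
$\widetilde Q$, and hence in $\widetilde S$. Segments for different pairs are
different, so they are disjoint. Shrinking the disks to points, we obtain an
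embedding of the complete bipartite graph $K_{2m,2m}$ in a torus. By Euler's
formula, a simple bipartite graph in a torus has at most twice as many edges
as vertices. So $4m^2\leq 8m$, contradicting $m\geq 3$.

\step{Step 5: Construct a torus to which lemma~\ref{lem:torus} applies.}

By Step~4 and symmetry, we may assume that all lower circles are inessential
in $P_{t_-}$. Cap them off by disjoint disks lying just below $P_{t_-}$ and
above $P_{t_0-\delta}$. By Step~3, the upper circles can be capped off by
disjoint disks in $W_{t_+}$. This produces a torus $\widehat S$ that contains
$\Gamma$ and misses $K_0$. It separates $L$, since $H_1(L)$ is finite.

Let $\Sigma$ be a nearby parallel copy of $\widehat S$ on the side that
contains $K_0$. Then $\Sigma$ separates $K_0$ from $\Gamma$. Since $Q$ is
transverse to $\partial Y$, we can choose $\Sigma$ so that $\Sigma\cap Y$ lies
in $Q_s$, where $s$ is a regular value of $g|_P$ close to $s_0$.

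The components of $\Sigma\cap P$ are regular circles, so they bound disks in
$P-\Gamma$. Surger $\Sigma$ along these disks, innermost first. The resulting
surface misses $P$, and its components are those of $\Sigma-P$, slightly
trimmed and capped off by disks close to $P$. Let $\gamma\subset V_{t_0}$ be
an arc from $K_0$ to a point of $\Gamma$, on which $h$ is increasing. It has
odd intersection number with $\Sigma$, and the surgeries can be performed away
from it. So it has odd intersection number with some component $\Sigma'$ of
the surgered surface.

Thus $\Sigma'$ lies in $R(J)$ and separates its ends, for some $J$ with
closure in $(t_0-\delta,t_0)$. Such a surface is not a sphere. So $\Sigma'$
comes from a component of $\Sigma-P$ of genus one, and is a torus. The part of
that component in $Y$ is obtained by deleting disks, so it is a genus one
subsurface of $Q_s$. By lemma~\ref{lem:torus}, $J$ is good.
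\end{proof}

\section{Equivariant diffeomorphisms}
\label{sec:equivariant}

In this section we compare equivariant diffeomorphisms first with arbitrary
ones, and then with isometries.

\begin{lemma}
Let $M$ and $M'$ be compact connected orientable $3$-manifolds with nonempty
boundary, having effective circle actions without fixed points. Let
$\sigma\colon\partial M\to\partial M'$ be an equivariant diffeomorphism. Among
the diffeomorphisms $M\to M'$ that extend $\sigma$, the inclusion of the
equivariant ones is an equivalence.
\label{lem:equivariant}
\end{lemma}

\begin{proof}
We may assume that $\sigma$ has some extension. The quotient of $M$ is an
orientable surface with cone points. We induct on the number of arcs needed to
cut it into disks with at most one cone point each.

If no arcs are needed, then $M$ is a fibered solid torus $(S^1\times
D^2)/\Z_k$, with the circle acting on the first factor. Being a solid torus,
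$M'$ has such a form as well. The map $\sigma$ takes meridians to meridians,
and is equivariantly isotopic to an affine map, which extends radially to an
equivariant diffeomorphism. So we may assume that $M'=M$ and that $\sigma$ is
the identity. By theorem~\ref{thm:Haken}(2), we must show that the equivariant
extensions form a contractible space.

They lift uniquely to maps $(\theta,x)\mapsto(\theta+\lambda(x),\kappa(x))$ of
$S^1\times D^2$. Here $\lambda$ is a $\Z_k$-invariant real function vanishing
on $\partial D^2$, and $\kappa$ lies in the centralizer $G_k$ of the rotation
group $\Z_k$ in $\Diff(D^2\rel\partial D^2)$. The functions $\lambda$ form a
vector space. By uniqueness of tubular neighborhoods, $G_k$ is equivalent to
its subgroup of elements that are rotations on the disk of radius $1/2$.
Dividing the complementary annulus by $\Z_k$ identifies this subgroup with the
one for $k=1$. So $G_k$ is contractible, by theorem~\ref{thm:surfaces}(1).

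For the inductive step, let $A=S^1\times[0,1]$ be the invariant annulus over
the first arc. Let $\cE$ be the space of proper embeddings $A\to M'$ that
agree with $\sigma$ on $\partial A$, and $\cE_0$ the subspace of equivariant
ones. Our two spaces of diffeomorphisms fiber over $\cE$ and $\cE_0$ by
restriction. Over a point of $\cE_0$, the inclusion of fibers is an
equivalence, by induction applied to the components of $M$ cut along $A$. So
it suffices to show that $\cE_0\to\cE$ is an equivalence.

The components of $\cE$ are contractible, by theorems~\ref{thm:Waldhausen}(2)
and~\ref{thm:Haken}(1). An element $e$ of $\cE_0$ is determined by the path
$e(1,\cdot)$, which projects to an embedded arc in the quotient of $M'$,
missing the cone points. Thus $\cE_0$ fibers over the space of such arcs, and
the fiber is the loop space of the circle. By theorem~\ref{thm:surfaces}(3),
the components of $\cE_0$ are also contractible.

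Every component of $\cE$ meets $\cE_0$, by theorem~\ref{thm:Waldhausen}(2) and
the fact that a Dehn twist of $A$ can be taken to be equivariant. Finally,
suppose that $e_0,e_1\in\cE_0$ are isotopic in $\cE$. Their paths are then
homotopic in $M'$, so their arcs have lifts with common endpoints in the
universal orbifold cover of the quotient. An innermost bigon between lifts of
the two arcs has trivial stabilizer, so it projects to a bigon containing no
cone point. Pushing across such bigons shows that the arcs are isotopic in the
complement of the cone points, and after an isotopy in $\cE_0$ they are equal.
The two paths now differ by a loop in the circle. This loop has degree zero,
since a regular orbit has infinite order in $\pi_1(M')$. So $e_0$ and $e_1$
are isotopic in $\cE_0$.
\end{proof}

Suppose now that $r\geq 1$, and that levels $P_{t_1},\ldots,P_{t_{r-1}}$, in
increasing order, cut $L$ into \emph{blocks} $B_1,\ldots,B_r$. Give each $B_j$
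a slope $\alpha_j$. Thicken these levels to disjoint slabs, with union $C$. Let
$\cA$ be the space of diffeomorphisms of $L$ that are affine on each of these
slabs, and let $\cF\subset\cA$ consist of those that are also linear on each
$B_j$ for the slope $\alpha_j$. When $r=1$, $C$ is empty and $\cA=\Diff(L)$.

\begin{proposition}
The inclusion $\cF\cap\Isom(L)\to\cF$ is an equivalence.
\label{prop:blocks}
\end{proposition}

\begin{proof}
Suppose first that $r\geq 2$. An isometry that is affine on a slab is affine
on $L$, so $\cF\cap\Isom(L)=\cN$. We will show that $\cF\to\cA$ and
$\cN\to\cA$ are equivalences.

An element of $\cA$ takes the region between two of the levels to the region
between their images. So it has the same automorphism $\rho$ on all the slabs,
and each $\rho(\alpha_j)$ is a slope. Both $\cF$ and $\cA$ fiber over the
space of restrictions to $C$ of elements of $\cA$. The inclusion of fibers is
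an equivalence, by lemma~\ref{lem:equivariant} applied to the closures of the
$B_j-C$. So $\cF\to\cA$ is an equivalence.

By lemma~\ref{lem:isometries}(1), composition gives a homeomorphism
$\cN\times\cA_1\to\cA$, where $\cA_1$ consists of the elements that carry
$P_{t_1}$ to a level by the standard identification. By
theorem~\ref{thm:surfaces}(2) and uniqueness of collars, $\cA_1$ is equivalent
to the space of all diffeomorphisms that do this and carry each other
$P_{t_j}$ to a level. These preserve the order of the levels, and the heights
of the image levels range over a convex set. Fix the heights. We may then
extend from $P_{t_1}$ across $B_2,\ldots,B_{r-1}$ in turn, and finally across
the solid tori $B_1$ and $B_r$. At each stage there is an extension, and the
space of extensions is contractible by theorem~\ref{thm:Haken}(2). So $\cA_1$
is contractible, as required.

Now let $r=1$ and $\alpha=\alpha_1$. Let $K$ be a core, chosen to be an
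exceptional orbit of $\alpha$ if there is one. Let $\cF_K$ consist of the
elements of $\cF$ that take $K$ to a core, so that $\cF_K\cap\Isom(L)=\cN$.
Regard $V_{1/2}$ and $W_{1/2}$ as disk bundles over the cores, with fiber
coordinates $w$ and $z$, and let $X$ be the one containing $K$. By equivariant
uniqueness of tubular neighborhoods, $\cF_K$ is equivalent to its subspace
$\cO$ of elements that carry $X$ to $V_{1/2}$ or $W_{1/2}$ by an orthogonal
bundle map.

Such a bundle map is equivariant for $\alpha$ and for the rotations of the
fibers, and together these generate $T$. So an element of $\cO$ is affine on
$X$. By lemma~\ref{lem:isometries}(1), it agrees on $\partial X$, and hence on
$X$, with a unique element of $\cN$. Thus $\cO$ is the product of $\cN$ with
the group of diffeomorphisms that commute with $\alpha$ and are the identity
on $X$. This group is contractible, by lemma~\ref{lem:equivariant} and
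theorem~\ref{thm:Haken}(2). So $\cN\to\cF_K$ is an equivalence.

If $K$ is exceptional, then $\cF_K=\cF$ and we are done. Otherwise $\alpha$
acts freely. By lemma~\ref{lem:isometries}(3), $\cF$ is then the normalizer of
$\alpha$, and both $\cF$ and $\cF\cap\Isom(L)$ act transitively on the
$2$-sphere of orbits. They fiber over this sphere by $f\mapsto f(K)$, and we
have just shown that the inclusion of the fibers over $K$ is an equivalence.
\end{proof}

\section{From linear to isometric}
\label{sec:tubes}

A \emph{triple} consists of three disjoint tubes of the same slope. A
\emph{tube system} is a nonempty finite collection $\Lambda$ of disjoint
triples, in which any two triples of different slopes lie on opposite sides of
some level. We also write $\Lambda$ for the union of the tubes. Let
$\cG(\Lambda)$ be the space of diffeomorphisms of $L$ that are linear on each
tube of $\Lambda$ and carry its triples to the triples of a tube system. Here
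the slope of an image tube is the one given by linearity. If $\Lambda'$ is a
nonempty subcollection of $\Lambda$, then $\cG(\Lambda)\subset\cG(\Lambda')$.

\begin{theorem}
For every tube system $\Lambda$, the inclusion
$\cG(\Lambda)\cap\Isom(L)\to\cG(\Lambda)$ is an equivalence.
\label{thm:tubes}
\end{theorem}

\begin{proof}
Write $\cG=\cG(\Lambda)$. Triples of different slopes span disjoint intervals
of heights. So there are levels missing $\Lambda$ that cut $L$ into blocks
$B_1,\ldots,B_r$, such that each $B_j$ contains at least one triple, all tubes
in $B_j$ have the same slope $\alpha_j$, and $\alpha_j\neq\alpha_{j+1}$. Call
the union $\Theta$ of these levels a \emph{dividing system} for $\Lambda$. The
only freedom in choosing it is to move each level within an open interval of
heights. Define $C$, $\cA$ and $\cF$ as in section~\ref{sec:equivariant}, with
$C$ disjoint from $\Lambda$. Then
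\[\cF\subset\cG\cap\cA\subset\cG\ .\]

An isometry that is linear on a tube is linear on $L$ for the same slope. If
this holds for two different slopes, the isometry lies in $\cN$. Therefore
$\cG\cap\Isom(L)=\cF\cap\Isom(L)$. By proposition~\ref{prop:blocks}, it remains
to show that the two displayed inclusions are equivalences.

\step{Step 1: The inclusion $\cG\cap\cA\to\cG$.}

Let $E$ be the closure of $L-\Lambda$. Since each block contains at least
three tubes, $\Theta$ is a reduced system in $E$. If $f\in\cG$ and $\Theta'$
is a dividing system for $f(\Lambda)$, then $f^{-1}(\Theta')$ is another. By
theorem~\ref{thm:Waldhausen}(3), it is isotopic to $\Theta$ in $E$. In
particular, if $f(\Theta)$ is a union of levels, then it divides up the tubes
of $f(\Lambda)$ as $\Theta'$ does, so it is itself a dividing system.

The manifold $E$ is irreducible and the tori of $\Theta$ are incompressible,
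since the pieces are irreducible and have incompressible boundary. No two of
the tori are isotopic, since they divide up the tubes differently. Applying
theorem~\ref{thm:Haken}(1) to one torus at a time, and cutting along it, we
find that the space of systems isotopic to $\Theta$ in $E$ is contractible.

Let $f_u$, $u\in D^k$, be a family in $\cG$ that lies in $\cA$ for
$u\in\partial D^k$. The choice of a dividing system is open and convex, so we
can choose dividing systems $\Theta_u$ for $f_u(\Lambda)$ continuously, with
$\Theta_u=f_u(\Theta)$ for $u\in\partial D^k$. The family $f_u^{-1}(\Theta_u)$
contracts to $\Theta$ relative to $\partial D^k$. By isotopy extension, we can
precompose the $f_u$ with isotopies supported in $E$ so that
$f_u(\Theta)=\Theta_u$. Then theorem~\ref{thm:surfaces}(2) and uniqueness of
collars let us make the $f_u$ affine on the slabs of $C$. Nothing is changed
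on $\Lambda$, or at parameters in $\partial D^k$.

\step{Step 2: The inclusion $\cF\to\cG\cap\cA$.}

Let $f\in\cG\cap\cA$. By Step~1, $f(B_j)$ is a block for $f(\Lambda)$, with
some slope $\beta_j$. Let $M_j$ be the closure of $B_j-(C\cup\Lambda)$. It is
Seifert fibered by $\alpha_j$, and $f(M_j)$ is Seifert fibered by $\beta_j$.
Both quotients have at least three boundary circles. So in both manifolds the
boundary tori are $\pi_1$-injective, and a regular orbit generates the center
of the fundamental group.

Hence there is one isomorphism $\rho_j\colon\alpha_j\to\beta_j$ such that, in
every boundary torus of $M_j$, $f$ takes the homotopy class of an oriented
orbit to that of the correspondingly oriented orbit. Since $f$ is linear on
the tubes and affine on the slabs, it is $\rho_j$-equivariant on all of
$B_j\cap(C\cup\Lambda)$.

Now $\cF$ and $\cG\cap\cA$ both fiber over the space of restrictions to
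$C\cup\Lambda$ of elements of $\cG\cap\cA$. The inclusion of fibers is an
equivalence, by lemma~\ref{lem:equivariant} applied to the $M_j$.
\end{proof}

\section{Deforming to families of isometries}
\label{sec:families}

In this section we prove theorem~\ref{thm:relative}. The windows will be
selected by the following deletion argument, of a kind that is standard for
independent transversals in graphs.

\begin{lemma}
Let $\nu\geq 1$ and $n=16\nu^2$. Suppose that each vertex of a finite graph
has fewer than $\nu$ neighbors, and is given a list of $n$ pairwise disjoint
windows. Then one window can be selected from each list so that neighboring
vertices receive disjoint windows.
\label{lem:selection}
\end{lemma}

\begin{proof}
Say that two windows \emph{conflict} if they are not disjoint. Between two
lists of $n$ disjoint open intervals there are at most $2n$ intersecting
pairs, since an interval meets at most one member of the other list that
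starts no later than it does. So there are at most $4n$ conflicts between the
lists at two vertices.

Discard each window that conflicts with more than $8\nu$ windows in the
original list of some one neighbor. A list loses fewer than $n/(2\nu)$ windows
on account of each neighbor, so more than $n/2=8\nu^2$ remain. Now select from
the remaining windows, one vertex at a time. The windows already selected at
its neighbors exclude fewer than $8\nu^2$ choices at a given vertex, so a
choice is always available.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:relative}]
Let $f_u$, $u\in\Omega$, be the family. After a preliminary homotopy, $f_u$ is
an isometry for all $u$ in an open neighborhood $O$ of $\partial\Omega$. Put
$\nu=3^d$ and $n=16\nu^2$.

\step{Step 1: Find windows locally.}

We claim that each $u_0\in\Omega$ has a neighborhood $U$ and a list of $n$
disjoint windows with the following properties. Each window $(I,J)$ comes with
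a tube $N\subset R(I)$, an $I$-isotopy $\varphi_\tau$, and $J$-isotopies
$\psi_{u,\tau}$ depending continuously on $u\in U$, such that
$\psi_{u,1}f_u\varphi_1$ is linear on $N$ and carries it into $R(J)$. If $U$
meets $\partial\Omega$, all of these isotopies are constant.

If $u_0\in O$, choose $n$ orbits of the Hopf slope on which $h$ takes distinct
values in $(0,1)$, and on which $h\circ f_{u_0}$ does too. By
lemma~\ref{lem:isometries}(2), thin tubes around them and constant isotopies
serve on a small $U\subset O$.

If $u_0\notin O$, apply theorem~\ref{thm:windows} to $f_{u_0}$. Take $U$
convex, disjoint from $\partial\Omega$, and so small that
$f_u\varphi_1(N)\subset R(J)$ for each window and each $u\in U$. Moving along
the segment from $u$ to $u_0$ gives an isotopy in $R(J)$ from
$f_u\varphi_1|_N$ to $f_{u_0}\varphi_1|_N$. Extend it to a $J$-isotopy,
continuously in $u$, and follow this by the $J$-isotopy for $f_{u_0}$. This
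proves the claim.

\step{Step 2: Make the family linear on tubes.}

Divide $\Omega$ into congruent closed cubes, and call two of them neighbors if
they meet. Take them so small that each cube, together with its neighbors,
lies in one of the sets $U$, and give the cube the list of that set. By
lemma~\ref{lem:selection}, select a window $(I_c,J_c)$ for each cube $c$, so
that neighbors have disjoint windows. Denote its tube and isotopies by $N_c$,
$\varphi^c_\tau$ and $\psi^c_{u,\tau}$.

Choose continuous functions $\lambda_c\colon\Omega\to[0,1]$, equal to $1$ on
$c$. Take them to be supported so close to $c$ that the support lies in the
union of $c$ and its neighbors, and that two supports meet only when the cubes
are neighbors. Deform $f_u$ through the diffeomorphisms
\[\Big(\prod_c\psi^c_{u,\,\tau\lambda_c(u)}\Big)\circ f_u\circ
\Big(\prod_c\varphi^c_{\tau\lambda_c(u)}\Big)\ ,\qquad 0\leq\tau\leq 1\ ,\]
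where a factor is the identity if $\lambda_c(u)=0$. In each product the other
factors have disjoint supports, so their order does not matter. The
deformation is constant on $\partial\Omega$.

Denote the new family by $f_u$ again. For $u\in c$, the factors belonging to
other cubes are the identity on $R(I_c)$ in the domain and on $R(J_c)$ in the
range. So $f_u$ is linear on $N_c$ and carries it into $R(J_c)$, for all $u\in
c$.

\step{Step 3: Make the family isometric.}

Choose a triple inside each $N_c$, of the same slope as $N_c$. For a closed
cell $e$ of the subdivision, let $\Lambda_e$ consist of the triples of the
cubes that contain $e$. These cubes have pairwise disjoint windows. So
$\Lambda_e$ is a tube system, and $f_u\in\cG(\Lambda_e)$ for all $u\in e$. If
$e'$ is a face of $e$, then $\Lambda_e\subset\Lambda_{e'}$, and so
$\cG(\Lambda_{e'})\subset\cG(\Lambda_e)$.

By induction on skeleta, we construct a homotopy of the family that ends in
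$\Isom(L)$ and stays in $\cG(\Lambda_e)$ over each cell $e$. Over
$\partial\Omega$, take it to be constant. For any other cell $e$, suppose that
it has been defined over $\partial e$. Then the disk
$e\times\{0\}\cup\partial e\times[0,1]$ is mapped into $\cG(\Lambda_e)$, and
its boundary is mapped into $\cG(\Lambda_e)\cap\Isom(L)$. By
theorem~\ref{thm:tubes}, this extends to a map
$e\times[0,1]\to\cG(\Lambda_e)$ that takes $e\times\{1\}$ into $\Isom(L)$.
The induction proves theorem~\ref{thm:relative}, and with it the Smale
Conjecture for Lens Spaces.
\end{proof}

\end{document}
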